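\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def \R{\mathbb{R}}
\def \Rn{\mathbb{R}^n}
\def \e{\varepsilon}
\def \grad{\nabla}
\def \B{\mathcal{B}}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}


\begin{document}

\title[Synthetic Focusing in UMBLT]{Ultrasound modulated bioluminescence
tomography by synthetic focusing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bal, Chung and Schotland that a source
in the radiative transport equation (RTE) is determined, with Lipschitz
stability, by ultrasound-modulated measurements. The proof averages the data
against a Gaussian in the acoustic wave vector, and uses neither adjoint
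solutions nor control theory. It yields an inversion formula and a two-sided
stability estimate with no error term. A separate short argument gives their
controllability theorem for the RTE.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the recovery of a light source inside a scattering
medium from the light that leaves the medium. In bioluminescence imaging the
source is a population of labelled cells, and the mathematical model is the
radiative transport equation (RTE).

Let $X\subset\Rn$, $n\ge2$, be a bounded domain with smooth boundary and outward
unit normal $\nu$, and put
$\Gamma_\pm=\{(x,\theta)\in\partial X\times S^{n-1}:\pm\theta\cdot\nu(x)>0\}$.
The intensity $u(x,\theta)$ produced by a source $S$ satisfies
\begin{equation}\label{RTE}
\theta\cdot\grad u+\sigma(x)u-\int_{S^{n-1}}k(x,\theta,\theta')u(x,\theta')\,d\theta'=S(x),
\qquad u|_{\Gamma_-}=0,
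\end{equation}
where the attenuation $\sigma\ge0$ and the scattering kernel $k\ge0$ are known.
The trace $u|_{\Gamma_+}$ determines $S$ when $k$ is suitably small
\cite{BalTamasan}, and also for generic coefficients of class $C^2$
\cite{StefanovUhlmann}.

In ultrasound modulated bioluminescence tomography (UMBLT), the measurement is
repeated while an acoustic wave perturbs the medium. Bal and Schotland
\cite{BalSchotland2014} solved the resulting inverse problem in the diffusion
approximation. For the RTE with continuous coefficients, uniqueness and
stability are due to Bal, Chung and Schotland \cite{BCS}. They pair the data
with adjoint solutions to obtain internal functionals, and invert these by means
of a controllability theorem. That theorem rests in turn on an iteration in a
small ball, a trace lemma, and the extension of solutions across successive
shells. Control of solutions on subdomains was studied further in
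\cite{BalJollivet}. Chung, Yang and Yang \cite{CYY} showed that a single internal
functional suffices, but only under an additional smallness or spectral
condition. Here we prove the result of \cite{BCS} in full generality, directly
from the Neumann series for \eqref{RTE}.

The model for the modulation is as follows. A wave of amplitude $0<\e\ll1$, wave
vector $q\in\Rn$ and phase $\varphi\in\{0,\frac\pi2\}$ multiplies each of
$\sigma$, $k$ and $S$ by $1+\e a$, where
\[
a(x)=\cos(q\cdot x+\varphi).
\]
Let $u_\e$ solve \eqref{RTE} after this substitution. The data are
\begin{equation}
\Lambda^0_S=u|_{\Gamma_+},\qquad
\Lambda^\e_S(q,\varphi)=\frac1\e(u_\e-u)|_{\Gamma_+}.
\end{equation}
As in \cite{BCS}, we take $\sigma$, $k$ and $S$ to be continuous for
$x\in\overline X$. With $\tau=\diam X$ and
$\rho=\sup_{x,\theta}\int k(x,\theta,\theta')\,d\theta'$, we assume that
\begin{equation}\label{Subcritical}
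\text{either}\quad \sigma-\rho\ge\alpha\ \text{ for some constant }\alpha>0,
\qquad\text{or}\quad \tau\rho<1.
\end{equation}
No symmetry of $k$ is required. Functions on $\Gamma_+$ are measured in the
supremum norm $\|\cdot\|_{\Gamma_+}$, and $L^1$ norms of the data are norms of
functions on $\Rn\times\{0,\frac\pi2\}$ with values so measured. The letter $C$
denotes positive constants that depend only on $X$, $\sigma$ and $k$.

We process the data by one Gaussian integral. For $0<\delta\le1$ and $y\in\Rn$,
define
\begin{gather}
\gamma_\delta(q)=(2\pi)^{-n}\delta^{n-1}e^{-\delta^2|q|^2/(4\pi)},\\
\Phi_{\delta,y}\Lambda=\int_{\Rn}\gamma_\delta(q)e^{-iq\cdot y}
\big(\Lambda(q,0)-i\Lambda(q,\tfrac\pi2)\big)\,dq, \label{Phi}
\end{gather}
and set
\begin{equation}
\|\Lambda\|_*=\sup_{0<\delta\le1,\ y\in X}\|\Phi_{\delta,y}\Lambda\|_{\Gamma_+}.
\end{equation}
Since $\gamma_\delta\le1$, we have $\|\Lambda\|_*\le\|\Lambda\|_{L^1}$. The main
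result is the following.

\begin{theorem}\label{IPTheorem}
There is an $\e_0>0$, depending only on $X$, $\sigma$ and $k$, such that for
every $0<\e\le\e_0$ the map $S\mapsto\Lambda^\e_S$ is injective and
\begin{equation}\label{TwoSided}
C^{-1}\|S_1-S_2\|_{L^\infty(X)}\le\|\Lambda^\e_{S_1}-\Lambda^\e_{S_2}\|_*
\le C\|S_1-S_2\|_{L^\infty(X)}.
\end{equation}
In particular,
\begin{equation}\label{LOne}
C^{-1}\|S_1-S_2\|_{L^\infty(X)}\le\|\Lambda^\e_{S_1}-\Lambda^\e_{S_2}\|_{L^1}.
\end{equation}
\end{theorem}

The proof also gives an explicit reconstruction of $S$; see \eqref{Inversion}.

\begin{remark}
Theorem \ref{IPTheorem} contains \cite[Theorem 1.1]{BCS}. That result asserts
the injectivity of $S\mapsto\{\Lambda^\e_S:\e\ge0\}$, together with \eqref{LOne}
with the further terms $\|\Lambda^0_{S_1}-\Lambda^0_{S_2}\|_{\Gamma_+}+O(\e)$ on
the right. Our reason for introducing $\|\cdot\|_*$ is given in Remark
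\ref{InfiniteRemark}.
\end{remark}

The integral \eqref{Phi} imitates an acoustic wave focused at $y$. As the focus
shrinks, only the light that travels from $y$ to the detector without scattering
survives, and it reveals $\theta\cdot\grad u(y,\theta)$. Both ingredients have
precedents. Superposing unfocused waves is the synthetic focusing of Kuchment and
Kunyansky \cite{KK}; see also \cite{BalSchotland2010} for plane waves. Separating
unscattered from scattered light goes back at least to Choulli and Stefanov
\cite{ChoulliStefanov}, and was applied to acousto-optic internal functionals,
using concentrated boundary sources, by Chung and Schotland
\cite{ChungSchotland}. What we add is the use of the acoustic focus to make this
separation, and a bound on the linearization error that is uniform in the width
of the focus (Lemma \ref{LinearizationLemma}).

Although we do not need it for Theorem \ref{IPTheorem}, the controllability
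theorem \cite[Theorem 1.3]{BCS} also has a short proof by concentration. We
obtain it with a solution that is continuous everywhere.

\begin{theorem}\label{ControlTheorem}
Given $x_0\in X$ and $h\in C(S^{n-1})$, there is a solution
$v\in C(\overline X\times S^{n-1})$ of
\begin{equation}\label{Homogeneous}
\theta\cdot\grad v+\sigma v=\int_{S^{n-1}}k(x,\theta,\theta')v(x,\theta')\,d\theta'
\end{equation}
with $v(x_0,\cdot)=h$. If $g$ denotes its restriction to
$\partial X\times S^{n-1}$, then for all $1\le p\le\infty$,
\begin{equation}\label{ControlEstimate}
\|v\|_{L^p(S^{n-1},L^\infty(X))}+\|g\|_{L^p(S^{n-1},L^\infty(\partial X))}
\le C\|h\|_{L^p(S^{n-1})},
\end{equation}
and $v$ is the only solution in $L^p(S^{n-1},L^\infty(X))$ equal to $g$ on
$\Gamma_-$.
\end{theorem}

Section 2 solves the forward problem. Theorem \ref{IPTheorem} is proved in
Section 3, and Theorem \ref{ControlTheorem} in Section 4.

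\section{Forward Problem}

We use the standard Neumann series; compare \cite{ChoulliStefanov,BCS}. When $X$
is not convex, solutions may jump across rays tangent to $\partial X$. We
therefore work in the space $\B$ of bounded complex Borel functions on
$\overline X\times S^{n-1}$, with the supremum norm $\|\cdot\|$. Let
\begin{gather*}
\tau_\pm(x,\theta)=\inf\{t>0:x\pm t\theta\notin X\},\\
B(t,x,\theta)=\exp\Big(-\int_0^t\sigma(x-s\theta)\,ds\Big),
\end{gather*}
and define operators on $\B$ by
\begin{align*}
Gg(x,\theta)&=\int_0^{\tau_-(x,\theta)}B(t,x,\theta)\,g(x-t\theta,\theta)\,dt,\\
Kg(x,\theta)&=\int_{S^{n-1}}k(x,\theta,\theta')g(x,\theta')\,d\theta',\\
Ag&=\sigma g-Kg.
\end{align*}
A \emph{chord} is a component of the intersection of $X$ with an oriented line.
The problem $\theta\cdot\grad u+Au=g$, $u|_{\Gamma_-}=0$, is understood as an
ordinary differential equation along each chord, with initial value zero. That
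is, $u=G(Ku+g)$.

We have $\|K\|\le\rho$ and $\|G\|\le\tau$, and in the first case of
\eqref{Subcritical} also $\|G\|\le(\rho+\alpha)^{-1}$. In both cases
$\kappa=\|GK\|<1$, so the unique solution in $\B$ is $u=Lg$, where
\begin{equation}\label{Neumann}
L=\sum_{j=0}^\infty(GK)^jG.
\end{equation}
From now on $u=LS$, and $\e\|L\|\|A\|\le\frac12$. The quantity that we will
reconstruct is
\[
f=S-Au=\theta\cdot\grad u.
\]

\begin{prop}\label{ForwardProp}
The modulated problem has a unique solution $u_\e\in\B$. The function
$w=(u_\e-u)/\e$ is bounded and continuous in $q$, with values in $\B$, and
\begin{equation}\label{wEquation}
w=L(af)-\e L(aAw).
\end{equation}
Moreover, with $\|\cdot\|_{L^\infty}$ denoting the essential supremum,
\begin{equation}\label{fAndS}
\|f\|\le C\|S\|,\qquad \|S\|\le C\|f\|_{L^\infty}.
\end{equation}
\end{prop}

\begin{proof}
The modulated RTE is $\theta\cdot\grad u_\e+Au_\e=S+\e a(S-Au_\e)$. It is
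equivalent to $u_\e=u+\e L(a(S-Au_\e))$, and hence to \eqref{wEquation}. The
operator $w\mapsto\e L(aAw)$ has norm at most $\frac12$, and $a\in\B$ depends
continuously on $q$. This proves the assertions about $u_\e$ and $w$.

The first bound in \eqref{fAndS} holds because $f=S-ALS$. For the second, note
that
\begin{equation}\label{RecoverS}
u(x,\theta)=\int_0^{\tau_-(x,\theta)}f(x-t\theta,\theta)\,dt,\qquad S=f+Au.
\end{equation}
By Fubini's theorem, $|S|\le(1+\tau(\|\sigma\|+\rho))\|f\|_{L^\infty}$ almost
everywhere. Since $S$ is continuous, this holds everywhere.
\end{proof}

\section{Inverse Problem}

The weight $\gamma_\delta$ is chosen so that
\begin{equation}\label{Gaussian}
\int_{\Rn}\gamma_\delta(q)e^{iq\cdot(x-y)}\,dq
=\delta^{-1}e^{-\pi|x-y|^2/\delta^2}=:\psi_{\delta,y}(x).
\end{equation}
The integral of $\psi_{\delta,y}$ along a line at distance $d$ from $y$ is
$e^{-\pi d^2/\delta^2}$, which is at most one. We first find the response of the
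medium to the focused source $\psi_{\delta,y}f$. For $(y,\theta)\in X\times
S^{n-1}$, the exit point and the attenuation on the way to it are
\[
y_+=y+\tau_+(y,\theta)\theta,\qquad
E(y,\theta)=\exp\Big(-\int_0^{\tau_+(y,\theta)}\sigma(y+t\theta)\,dt\Big)
\ge e^{-\tau\|\sigma\|}.
\]

\begin{lemma}\label{FocusLemma}
We have $\|L(\psi_{\delta,y}f)\|\le C\|f\|$ for all $\delta>0$ and $y\in\Rn$. For
almost every $(y,\theta)\in X\times S^{n-1}$, the point $(y_+,\theta)$ belongs to
$\Gamma_+$ and
\begin{equation}\label{Limit}
\lim_{\delta\to0}L(\psi_{\delta,y}f)(y_+,\theta)=E(y,\theta)f(y,\theta).
\end{equation}
\end{lemma}

\begin{proof}
Put $g_\delta=\psi_{\delta,y}f$. If $d$ is the distance from $y$ to the line
$x+\R\theta$, then
\begin{equation}\label{LineBound}
|Gg_\delta(x,\theta)|\le\|f\|\,e^{-\pi d^2/\delta^2}.
\end{equation}
Thus $\|(GK)^jGg_\delta\|\le\kappa^j\|f\|$, and summing in $j$ gives the first
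assertion.

Now let $\delta\to0$. If $x\ne y$, then $d>0$ for all but two directions
$\theta$. Since $n\ge2$, \eqref{LineBound} and dominated convergence show that
$KGg_\delta\to0$ boundedly at all points with $x\ne y$. A line passes through $y$
at most once, so $GKGg_\delta\to0$ everywhere. The operators $G$ and $K$ preserve
bounded pointwise convergence. Hence every term $(GK)^jGg_\delta$ with $j\ge1$
tends to zero pointwise, and so does their sum, by the bound $\kappa^j\|f\|$. The
remaining term is
\[
Gg_\delta(y_+,\theta)=\int_{-\tau_-(y,\theta)}^{\tau_+(y,\theta)}
\delta^{-1}e^{-\pi t^2/\delta^2}\,(Ef)(y+t\theta,\theta)\,dt.
\]
This is an approximate identity on the chord through $y$, so it converges to
$(Ef)(y,\theta)$ for almost every $y$ on each chord. Finally, Sard's theorem for
the orthogonal projection $\partial X\to\theta^\perp$ shows that almost every
line parallel to $\theta$ is transverse to $\partial X$. On such lines
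$(y_+,\theta)\in\Gamma_+$.
\end{proof}

Next we show that the averaged data equal this response, up to an error that is
independent of $\delta$. The reason is that multiplication by $a$ only shifts the
focus.

\begin{lemma}\label{LinearizationLemma}
For all $0<\delta\le1$ and $y\in\Rn$,
\begin{equation}
\|\Phi_{\delta,y}\Lambda^\e_S-L(\psi_{\delta,y}f)\|_{\Gamma_+}\le C\e\|f\|.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\delta$ and $\varphi$. For a bounded continuous function $W:\Rn\to\B$, let
\[
\langle W\rangle_y=\int_{\Rn}\gamma_\delta(q)e^{-iq\cdot y}W(q)\,dq,\qquad
N(W)=\sup_{y\in\Rn}\|\langle W\rangle_y\|<\infty.
\]
The operators $L$ and $A$ do not depend on $q$, so they commute with
$\langle\cdot\rangle_y$. Writing $a$ as a sum of two exponentials gives
\[
\langle aW\rangle_y(x,\theta)=\tfrac12e^{i\varphi}\langle W\rangle_{y-x}(x,\theta)
+\tfrac12e^{-i\varphi}\langle W\rangle_{y+x}(x,\theta),
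\]
and therefore $N(aW)\le N(W)$. It now follows from \eqref{wEquation} that
\begin{equation}\label{Absorb}
N(w-L(af))\le\e\|L\|\|A\|\,N(w)\le\tfrac12N(w).
\end{equation}
By \eqref{Gaussian},
$\langle af\rangle_y=\frac12(e^{i\varphi}\psi_{\delta,y}+e^{-i\varphi}\psi_{\delta,-y})f$,
so Lemma \ref{FocusLemma} gives $N(L(af))\le C\|f\|$. By \eqref{Absorb}, we get
first $N(w)\le C\|f\|$, and then
\[
\|\langle w\rangle_y-L\langle af\rangle_y\|\le C\e\|f\|.
\]
Combine the phases $0$ and $\frac\pi2$ with coefficients $1$ and $-i$. On
$\Gamma_+$ the first term becomes $\Phi_{\delta,y}\Lambda^\e_S$. Since
$\cos(q\cdot x)-i\cos(q\cdot x+\frac\pi2)=e^{iq\cdot x}$, the second becomes
$L(\psi_{\delta,y}f)$.
\end{proof}

Together, the two lemmas give the inversion formula
\begin{equation}\label{Inversion}
f(y,\theta)=\frac1{E(y,\theta)}\lim_{\e,\delta\to0}
(\Phi_{\delta,y}\Lambda^\e_S)(y_+,\theta)
\end{equation}
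for almost every $(y,\theta)$, where $\e$ and $\delta$ may tend to zero at any
relative rate. The source is then obtained from \eqref{RecoverS}.

\begin{proof}[Proof of Theorem \ref{IPTheorem}]
The data are linear in the source, so put $S=S_1-S_2$. The upper bound in
\eqref{TwoSided} is immediate from the two lemmas and \eqref{fAndS}. For the lower
bound, let
\[
M=\limsup_{\delta\to0}\,\sup_{y\in X}\|\Phi_{\delta,y}\Lambda^\e_S\|_{\Gamma_+}
\le\|\Lambda^\e_S\|_*.
\]
Letting $\delta\to0$ in Lemma \ref{LinearizationLemma} and using \eqref{Limit}, we
find that
\[
e^{-\tau\|\sigma\|}|f|\le M+C\e\|f\|\quad\text{almost everywhere}.
\]
By \eqref{fAndS}, $\|S\|\le CM+C\e\|S\|$. Choose $\e_0$ so that the last term is
at most $\frac12\|S\|$ for $\e\le\e_0$. Then
\begin{equation}\label{Final}
\|S\|\le CM\le C\|\Lambda^\e_S\|_*\le C\|\Lambda^\e_S\|_{L^1},
\end{equation}
which proves the lower bound in \eqref{TwoSided}, the estimate \eqref{LOne}, and
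injectivity.
\end{proof}

\begin{remark}\label{InfiniteRemark}
Since $\gamma_\delta\le\delta^{n-1}$, a finite value of $\|\Lambda^\e_S\|_{L^1}$
forces $M=0$, and hence $S=0$ by \eqref{Final}. Thus for $\e\le\e_0$ the $L^1$
norm in \eqref{LOne}, which is the norm used in \cite{BCS}, is infinite whenever
$S_1\ne S_2$. The proof above makes no use of this degeneracy. The quantitative
content of the theorem is \eqref{TwoSided}, in which every term is finite.
\end{remark}

\section{Controllability}

To prove Theorem \ref{ControlTheorem}, we send a thin beam through $x_0$ in each
direction. The scattered light is then a small perturbation, which can be removed
by a Neumann series.

\begin{proof}[Proof of Theorem \ref{ControlTheorem}]
Let $Y$ be a bounded convex open neighborhood of $\overline X$. In the second case
of \eqref{Subcritical}, choose it so that $\rho\diam Y<1$; this is possible because
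the convex hull of $X$ has diameter $\tau$. Extend $\sigma$ and $k$ continuously to
$x\in\Rn$ without changing their infima and suprema. If $\rho>0$, multiply the
extension of $k$ by $\rho/\max\{\rho,\int k\,d\theta'\}$, so that $\rho$ is also
unchanged. Define $G$, $K$ and $L$ on $Y$. Then $\|GK\|<1$. By convexity $\tau_-$
is continuous on $Y\times S^{n-1}$, so these operators preserve bounded continuous
functions there.

Let $P_\theta$ be the orthogonal projection onto $\theta^\perp$, and put
\begin{gather*}
Jh(x,\theta)=h(\theta)\,e^{-\pi|P_\theta(x-x_0)|^2/\delta^2}\,
B((x-x_0)\cdot\theta,x,\theta),\\
Vh=(I-GK)^{-1}Jh=Jh+GKJh+L(KGKJh).
\end{gather*}
We have $(\theta\cdot\grad+\sigma)Jh=0$, $Jh(x_0,\cdot)=h$, and
$|Jh(x,\theta)|\le C|h(\theta)|$ on $Y$. Since $Vh=Jh+GKVh$, the function $Vh$ is a
continuous solution of \eqref{Homogeneous} on $Y$.

The integral of $e^{-\pi|P_{\theta'}(x-x_0)|^2/\delta^2}$ along any chord of $Y$
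with direction $\theta$ is at most
\[
m_\delta(\theta,\theta')=\min\big\{\diam Y,\ \delta\,(1-(\theta\cdot\theta')^2)^{-1/2}\big\}.
\]
This kernel is symmetric. Its integral
$\omega_\delta=\int m_\delta(\theta,\theta')\,d\theta'$ is independent of $\theta$,
and tends to zero with $\delta$ by dominated convergence. As $k$ is bounded,
\[
|GKJh(x,\theta)|\le C\int_{S^{n-1}}m_\delta(\theta,\theta')|h(\theta')|\,d\theta',
\qquad \|KGKJh\|\le C\omega_\delta\|h\|_{L^1}.
\]
It follows that
\begin{equation}\label{Schur}
\sup_{x\in Y}|(Vh-Jh)(x,\theta)|\le
C\int_{S^{n-1}}\big(m_\delta(\theta,\theta')+\omega_\delta\big)|h(\theta')|\,d\theta'.
\end{equation}
By Schur's test, the right side has $L^p$ norm at most
$C\omega_\delta\|h\|_{L^p}$ for all $1\le p\le\infty$. Fix $\delta$ so that this
bound is at most $\frac12\|h\|_{L^p}$.

The operator $Rh=h-Vh(x_0,\cdot)$ maps $C(S^{n-1})$ to itself and satisfies
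$\|Rh\|_{L^p}\le\frac12\|h\|_{L^p}$ for every $p$. Hence
$\tilde h=\sum_{j\ge0}R^jh$ is continuous, and
$\|\tilde h\|_{L^p}\le2\|h\|_{L^p}$. Let $v$ be the restriction of $V\tilde h$ to
$\overline X\times S^{n-1}$. Then $v(x_0,\cdot)=\tilde h-R\tilde h=h$, and
\eqref{ControlEstimate} follows from \eqref{Schur} and the bound on $J$.

Finally, the difference $z$ of two solutions in $L^p(S^{n-1},L^\infty(X))$ with the
same incoming values satisfies $z=GKz$, with the operators now those of $X$. Since
$k$ is bounded, $Kz$ is essentially bounded, and hence so is $z$. As $GK$ is a
strict contraction on $L^\infty$, we conclude that $z=0$.
\end{proof}

\end{document}
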